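\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}
\baselineskip 5mm

\begin{center}\Large\bf
Discrimination of Models Including Doubly Charged Scalar Bosons
for Arbitrary Leptonic Branching Ratios
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Neutrino oscillations require neutrino masses, which the standard
model~(SM) does not provide. Several mechanisms for these masses
predict a doubly charged scalar boson~$H^{--}$. If it is found, its
couplings to leptons will indicate which mechanism is at work.

In the Higgs triplet model~(HTM)~\cite{HTM}, $H^{--}$ belongs to an
$\text{SU}(2)_L$ triplet which couples to two lepton doublets.
In the Zee-Babu model~(ZBM)~\cite{ZBM}, it is a singlet which couples
to two right-handed charged leptons. Both are special cases of
\begin{equation}
{\mathcal L}_{\text{Yukawa}}
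= -\frac12 \sum_{a,b=e,\mu,\tau}
\left[ (y_L)_{ab}\,\overline{(a_L)^c}\,b_L
      +(y_R)_{ab}\,\overline{(a_R)^c}\,b_R \right] H^{++}
+\text{h.c.},
\end{equation}
where $y_L$ and $y_R$ are symmetric. We write $H_L^{--}$ if $y_R=0$,
as in the HTM, and $H_R^{--}$ if $y_L=0$, as in the ZBM.
Other multiplets can acquire such couplings through mixing or
higher-dimensional operators~\cite{multiplets}.

Sugiyama, Tsumura and Yokoya~\cite{STY,talk} showed that the spectra of
pions from tau decays separate $H_L^{--}$ from $H_R^{--}$. Their result
requires a sufficient rate for $H^{++}H^{--}\to
\overline\ell\,\overline\ell\,\ell\,\tau$,
$\overline\ell\,\overline\ell\,\tau\,\tau$ or
$\overline\ell\,\overline\tau\,\ell\,\tau$, where $\ell=e,\mu$.
Li~\cite{Li} studied the first and third modes at future hadron
colliders. All three modes disappear if $H^{--}$ decays only into
$\ell\ell$ or only into $\tau\tau$. For $\tau\tau$, Ref.~\cite{STY}
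suggests visible-mass distributions without analyzing them.
For $\ell\ell$, it concludes that no polarization effect is observable.
Production rates offer another
discriminant~\cite{multiplets,Ruiz}, but they measure the gauge quantum
numbers of $H^{--}$ rather than the chirality of its coupling.
Virtual exchange of $H^{--}$ with polarized beams~\cite{NOY} does
measure the chirality, provided that the coupling to the beam lepton is
large.

In this paper we remove the condition on the decay pattern.
The main tool is the decay $H^{--}\to\ell^-\nu W^-$.
The idea that $W$ emission tags left-handed couplings comes from
studies of heavy gauge bosons~\cite{Zprime}. The closest works are the
test of the handedness of a $W'$ by Cveti\v{c}, Langacker and
Liu~\cite{CLL} and the study of $Z'$ bosons and top squarks by Hook and
Katz~\cite{HK}. For $H^{--}$ there is an obstacle: the rate depends on
the unknown multiplet and on the masses and couplings of all singly
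charged scalars. We show that this dependence is confined to one
partial wave of the longitudinal $W$. This gives an exact tree-level
relation between the transverse $W$ rate and the left-handed two-body
width, and a closed-form lower bound on the total $W$ rate.
Both hold for any scalar sector, any size of the Yukawa couplings in
the perturbative range, and any mixture of $y_L$ and $y_R$.
To our knowledge they are new.

We then combine the bound with the known $\tau\to\rho\nu$
polarimeter~\cite{taupol}. The outcome is one test whose error
probability falls exponentially with the number of events, uniformly
over all ratios of the $\ell\ell$, $\ell\tau$ and $\tau\tau$ widths.

\section{Results}

Let $M$ and $m$ be the masses of $H^{--}$ and $W$, let $g$ be the
$\text{SU}(2)_L$ coupling, and put
\begin{equation}
r\equiv m^2/M^2<1,\qquad L\equiv\log(M/m).
\end{equation}
We work at tree level with narrow widths, and neglect lepton masses in
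$H^{--}$ decays. The fermions and gauge bosons are those of the SM.
There may be any number of scalars in any representations.
Their interactions with leptons may have any dimension, as long as the
leptons enter through Lorentz-scalar bilinears without derivatives.
We take the $H^{++}W^-W^-$ vertex to be negligible, as it is in the ZBM
and in the leptonic-decay regime of the HTM.%
\footnote{This vertex would give $\ell_L^-\overline\nu\,W^-$, which
does not interfere with $\ell_L^-\nu W^-$. The lower
bound~(\ref{Eq:bound}) therefore holds without this assumption.}
All statements apply also to the charge-conjugate decays.

\medskip
We begin with the determination of the chirality without tau leptons.
The two-body widths are
$\Gamma(H^{--}\to a_Lb_L)=\Gamma_{ab}/(1+\delta_{ab})$, where
$\Gamma_{ab}\equiv|(y_L)_{ab}|^2M/(16\pi)$. Thus
$\Gamma_a\equiv\sum_b\Gamma_{ab}$ is the rate at which two-body decays
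produce \emph{left-handed} leptons of flavor $a$.
Let $W_T$ denote a $W$ of helicity $\pm1$ in the $H^{--}$ rest frame.
We will show that, in every model of the above class and after summing
over neutrino flavors,
\begin{align}
\Gamma(H^{--}\to a^-\nu W_T^-) &= \kappa_T\,\Gamma_a ,
\label{Eq:identity}\\
\Gamma(H^{--}\to a^-\nu W^-) &\ge \kappa_{\min}\,\Gamma_a ,
\label{Eq:bound}
\end{align}
where
\begin{align}
\kappa_T &= \frac{g^2}{4\pi^2}\int_0^L\! d\eta\,
(\eta\coth\eta-1)\left(1-2\sqrt r\cosh\eta+r\cosh2\eta\right),
\label{Eq:kT}\\
\kappa_{\min} &= \frac{g^2}{4\pi^2}
\left[\frac{1-r}{2}L^2-\frac{5+2r-r^2}{4}L
+\frac{3(1-r)(3-r)}{8}\right].
\label{Eq:kmin}
\end{align}

Consider $H^{--}(P)\to a^-(p_1)\,\nu_b(p_2)\,W^-(k)$, and define
$q=p_2+k$, $s=q^2$, $t=(p_1+p_2)^2$ and $u=(p_1+k)^2$.
In the unitary gauge, the $s$ channel contains the charged lepton $b$
and the $t$ channel contains singly charged scalars.
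The $u$ channel is empty because there is no doubly charged fermion.
The coupling $y_R$ does not enter the $s$ channel, since a massless
right-handed lepton does not emit a $W$.
With $y\equiv(y_L)_{ab}^*$, the amplitude for left-handed final leptons
is, up to a phase,
\begin{equation}
{\mathcal A}=\overline u(p_2)\left[
\frac{g\,y}{\sqrt2}\,
\frac{(\gamma\cdot\varepsilon^*)(\gamma\cdot q)}{s}
+S(t)\,P\cdot\varepsilon^*\right]P_R\,v(p_1).
\label{Eq:amp}
\end{equation}
The second term collects all scalar exchanges and contact terms.
Its form follows from Lorentz invariance: the coefficient of the scalar
bilinear depends only on $P$, $k$ and $\varepsilon^*$, and
$k\cdot\varepsilon^*=0$. We allow $S(t)$ to be an arbitrary complex
function. Amplitudes with other lepton helicities contain only a term
of this second type, and they add incoherently.

In the $H^{--}$ rest frame, let the $W$ have energy $E=m\cosh\eta$ and
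velocity $\beta=\tanh\eta$, so that $0\le\eta\le L$.
Let $\theta$ be the angle between $\nu$ and $W$ in the rest frame of
the lepton pair, and put $c=\cos\theta$. Then
\begin{equation}
s=ME(1-\beta c),\quad u=ME(1+\beta c),\quad t=M^2+m^2-2ME .
\label{Eq:kin}
\end{equation}
Each lepton has momentum $p_\perp=\frac12\sqrt t\,\sin\theta$
transverse to the $W$ direction. The phase-space formula
$d\Gamma=|{\mathcal A}|^2ds\,dt/(256\pi^3M^3)$ becomes
\begin{equation}
d\Gamma=\frac{M}{16\pi}\,\frac{r\sinh^2\eta}{8\pi^2}\,
|{\mathcal A}|^2\,d\eta\,dc .
\label{Eq:PS}
\end{equation}

A transverse polarization vector satisfies $P\cdot\varepsilon=0$, so
every model-dependent term drops out. Choose two real transverse
vectors and define $V=(M^2-s)\,q-s\,p_1$, for which
$(\gamma\cdot q)(\gamma\cdot p_1)(\gamma\cdot q)=\gamma\cdot V$.
The spinor trace gives
\begin{equation}
\left|\overline u(p_2)(\gamma\cdot\varepsilon)(\gamma\cdot q)
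P_R\,v(p_1)\right|^2
=4(p_2\cdot\varepsilon)(V\cdot\varepsilon)+2\,p_2\cdot V .
\label{Eq:trace}
\end{equation}
Since $p_1\cdot\varepsilon=-p_2\cdot\varepsilon$, we have
$V\cdot\varepsilon=M^2\,p_2\cdot\varepsilon$. Also,
\begin{equation}
2\,p_2\cdot V=(M^2-s)(s-m^2)-st=su-M^2m^2
=M^2m^2\sinh^2\eta\,\sin^2\theta .
\end{equation}
The sum of Eq.~(\ref{Eq:trace}) over both polarizations is therefore
$M^2(t+2m^2\sinh^2\eta)\sin^2\theta$, and Eq.~(\ref{Eq:PS}) gives
\begin{equation}
\frac{d\Gamma_T}{d\eta\,dc}
=\Gamma_{ab}\,\frac{g^2}{16\pi^2}
\left(1-2\sqrt r\cosh\eta+r\cosh2\eta\right)
\frac{\beta^2(1-c^2)}{(1-\beta c)^2}.
\label{Eq:dT}
\end{equation}
The last factor integrates over $-1\le c\le1$ to
$4(\eta\coth\eta-1)$. Summing over $b$ proves
Eqs.~(\ref{Eq:identity}) and~(\ref{Eq:kT}).%
\footnote{The integral in Eq.~(\ref{Eq:kT}) equals
$(1+r)(J_1-L)-2\sqrt r\,J_2-\frac14(3-r^2)L+\frac18(1-r)(13-3r)$, where
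\begin{align*}
J_1&=\textstyle\int_0^L\eta\coth\eta\,d\eta
=\frac{L^2}{2}+\frac{\pi^2}{12}+L\log(1-r)-\frac12\text{Li}_2(r),\\
J_2&=\textstyle\int_0^L\frac{\eta\,d\eta}{\sinh\eta}
=\frac{\pi^2}{4}-L\log\frac{1+\sqrt r}{1-\sqrt r}
-\text{Li}_2(\sqrt r)+\text{Li}_2(-\sqrt r).
\end{align*}}

The longitudinal polarization vector is
$\varepsilon_0=[\,k-m^2P/(ME)\,]/(m\beta)$. The Dirac equation implies
\begin{equation}
\overline u(p_2)(\gamma\cdot k)(\gamma\cdot q)=s\,\overline u(p_2),
\qquad
(\gamma\cdot P)(\gamma\cdot q)P_R\,v(p_1)=M^2P_R\,v(p_1).
\end{equation}
For the lower bound we may assume $y\neq0$.
Equation~(\ref{Eq:amp}) then reduces to
\begin{equation}
{\mathcal A}_0=\frac{g\,y}{\sqrt2}\,
\frac{\overline u(p_2)P_R\,v(p_1)}{m\beta}\,[\,C(\eta)-h(c)\,],
\qquad h(c)\equiv\frac{1-\beta^2}{1-\beta c},
\end{equation}
where $C=1+\sqrt2\,ME\beta^2S(t)/(gy)$.
The model enters only through $C$, which is independent of $c$.
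It can therefore cancel the angular average of $h$, but not the
variation of $h$. The averages of $h$ and $h^2$ over $c$ are
$\eta/(\sinh\eta\cosh\eta)$ and $1/\cosh^2\eta$. Hence, for every
complex $C$,
\begin{equation}
\int_{-1}^1\!dc\,|C-h|^2
=2\left|C-\frac{\eta}{\sinh\eta\cosh\eta}\right|^2
+\frac{2}{\cosh^2\eta}\left(1-\frac{\eta^2}{\sinh^2\eta}\right).
\label{Eq:square}
\end{equation}
Dropping the first term and using $|\overline uP_Rv|^2=t$, we obtain%
\footnote{As a check, put $x=2E/M$ and let $r\to0$.
The leading logarithm of the transverse spectrum is
$\frac{g^2}{16\pi^2}\frac{1+(1-x)^2}{x}\log\frac{x^2}{r}\,dx$, and the
right-hand side of Eq.~(\ref{Eq:d0}) gives
$\frac{g^2}{8\pi^2}\frac{1-x}{x}\,dx$, both in units of $\Gamma_{ab}$.
These agree with the effective-$W$ distributions~\cite{EWA} for a
left-handed fermion.}
\begin{equation}
\frac{d\Gamma_0}{d\eta}\ge\Gamma_{ab}\,\frac{g^2}{8\pi^2}
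\left(1+r-2\sqrt r\cosh\eta\right)
\left(1-\frac{\eta^2}{\sinh^2\eta}\right).
\label{Eq:d0}
\end{equation}
In units of $g^2\Gamma_{ab}/(4\pi^2)$, the sum of this expression and
$d\Gamma_T/d\eta$ is the derivative of
\begin{align}
\Phi(\eta)={}&\frac{1+r}{2}\left(\eta^2\coth\eta-\eta\right)
-\sqrt r\left(\frac{\eta^2}{\sinh\eta}+2\eta\cosh\eta-3\sinh\eta\right)
\nonumber\\
&+r\left(\frac\eta2\cosh2\eta-\frac34\sinh2\eta+\eta\right).
\end{align}
We have $\Phi(0)=0$, and $e^{-L}=\sqrt r$ turns $\Phi(L)$ into the
square bracket of Eq.~(\ref{Eq:kmin}). This proves
Eq.~(\ref{Eq:bound}). By Eq.~(\ref{Eq:square}), the bound cannot be
raised without an assumption on $S(t)$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cccc}
$M$ [TeV] & 0.5 & 1 & 2 & 3\\ \hline
$\kappa_T$ [\%] & 0.35 & 0.96 & 1.96 & 2.75\\
$\kappa_{\min}$ [\%] & 0.44 & 1.20 & 2.44 & 3.40
\end{tabular}
\caption{$W$ emission per left-handed lepton, from the closed forms of
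Eqs.~(\ref{Eq:kT}) and~(\ref{Eq:kmin}) with $m=80.4\,$GeV and
$g^2=0.4265$.}
\label{Tab:kappa}
\end{center}
\end{table}

Table~\ref{Tab:kappa} gives the size of the effect. At $M=1\,$TeV, any
$H_L^{--}$ has
$\Gamma(\ell\nu W)\ge0.024\,\Gamma(\ell\ell)$. For a singlet
$H_R^{--}$, which has no $W$ coupling, this width vanishes.
In the general case, Eq.~(\ref{Eq:identity}) fixes the left-handed
fraction $f_a$ of the leptons of flavor $a$ from two-body decays:
\begin{equation}
f_a=\frac{1}{\kappa_T}\,
\frac{\text{BR}(H^{--}\to a^-\nu W_T^-)}
{\sum_b(1+\delta_{ab})\,\text{BR}(H^{--}\to a^-b^-)} .
\label{Eq:fa}
\end{equation}
The production cross section and the total width cancel.
Equation~(\ref{Eq:fa}) applies to electrons and muons separately.
It thus adds information even when tau modes are present, because tau
decays do not probe the $ee$, $e\mu$ and $\mu\mu$ couplings.

\medskip
Next we show how to extract the transverse rate at a hadron collider,
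where the neutrino prevents a unique reconstruction of the $H^{--}$
rest frame. This is needed to measure $f_a$, and to exclude a
non-singlet $H_R^{--}$ which yields $\ell\nu W$ through scalar exchange.
Take $H^{++}\to\ell^+\ell^+$, which gives $M$, together with
$H^{--}\to\ell^-\nu W^-$ and $W^-\to q\overline q{}'$.
In the $W$ rest frame, let $\theta^*$ be the angle between either quark
and the $\ell^-$. Define
\begin{equation}
w\equiv5\cos^2\theta^*-1,\qquad
\delta\equiv\min\left\{1,\ \frac{m\,(M^2-u)}{M\,(u-m^2)}\right\}.
\end{equation}
Since $u=M_{\ell W}^2$, both quantities involve only $M$ and visible
momenta. Select any window in $u$, and let $N_T$ be the expected number
of transverse events in it. This number is fixed by
Eqs.~(\ref{Eq:kin}) and~(\ref{Eq:dT}) in terms of $\Gamma_a$.
The expected sums over the selected events obey
\begin{equation}
\Big|\Big\langle\sum w\Big\rangle-N_T\Big|
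\le\Big\langle\sum\delta\Big\rangle ,
\qquad\text{and}\qquad
0\le\Big\langle\sum w\Big\rangle\le\Big\langle\sum\delta^2\Big\rangle
\quad\text{if }y_L=0 .
\label{Eq:visible}
\end{equation}

To see this, recall that $\cos\theta^*$ is distributed as
$\frac38(1\pm\cos\theta^*)^2$ for spin projections of unit modulus and
as $\frac34\sin^2\theta^*$ for projection zero.
Interference terms vanish on integration over the decay azimuth.
The means of $\cos^2\theta^*$ are $2/5$ and $1/5$, so the mean of $w$
is the transverse fraction along the chosen axis. This is the usual
method of angular moments~\cite{moments}.

Now fix $p_1$, $p_2$ and $k$, and let $D$ be the normalized spin
density matrix of the $W$ in a Cartesian basis. In the $W$ rest frame,
let $\mathbf n$ and $\mathbf n'$ be the directions of $H^{--}$ and
$\ell^-$, and let $\chi$ be the angle between them.
The true transverse fraction is $1-\mathbf n^TD\,\mathbf n$, while
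the mean of $w$ is $1-\mathbf n'^TD\,\mathbf n'$.
The matrix $\mathbf n\mathbf n^T-\mathbf n'\mathbf n'^T$ has
eigenvalues $0$ and $\pm\sin\chi$, so these differ by at most
$\sin\chi$. If $y_L=0$, then $D=\mathbf n\mathbf n^T$ and the mean of
$w$ is $\sin^2\chi$. The charged lepton has energy $(u-m^2)/(2m)$ in
this frame and momentum $p_\perp$ transverse to $\mathbf n$.
Moreover, $p_\perp$ cannot exceed $(M^2-u)/(2M)$, the neutrino energy
in the $H^{--}$ rest frame. Hence $\sin\chi\le\delta$, which proves
Eq.~(\ref{Eq:visible}).

For example, $u\ge M^2/2$ and $M=1\,$TeV give $\delta<0.082$.
The mean of $w$ in this window then equals the transverse fraction to
within $0.082$. For $H_R^{--}$ it is below $0.007$, whatever the scalar
sector is.

\medskip
We turn to the opposite case, in which $H^{--}\to\tau\tau$ dominates.
No mass peak is available, so we need a polarimeter which uses neither
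$M$ nor the tau energy. The energy sharing in
$\tau^-\to\pi^-\pi^0\nu$ is known to have this
property~\cite{taupol}; we derive the two numbers that we need.
Set $m_\tau=1$, let $p$, $p_\nu$ and $k'$ be the momenta of $\tau$,
$\nu$ and the pion pair, and put $\xi=k'^2$. In the isospin limit the
pair has spin one. In the collinear limit its energy fraction is
$z=k'\cdot n$, where $n$ is light-like, opposite to the tau direction,
and normalized by $p\cdot n=1$. Phase space is flat in $\xi\le z\le1$.

For a real polarization vector $\varepsilon$ of the pair, the squared
amplitude for $\tau_X$ is proportional to
$4(p_\nu\cdot\varepsilon)(p_X\cdot\varepsilon)+2\,p_\nu\cdot p_X$,
where $p_R=n/2$ and $p_L=p-n/2$. Summed over $\varepsilon$ and
integrated over $z$, this equals $(1-\xi)^2(1+2\xi)/(2\xi)$ for both
helicities. For the longitudinal vector
$\varepsilon=k'/\sqrt\xi-\sqrt\xi\,n/z$, it equals $(z-\xi)/\xi$ for
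$\tau_R$ and $(1-z)(z-2\xi)^2/(\xi z^2)$ for $\tau_L$.
The longitudinal fractions are therefore
\begin{equation}
A_R=\frac{1}{1+2\xi},\qquad
A_L=A_R-\frac{8\xi\left[(1+\xi)\log(1/\xi)-2(1-\xi)\right]}
{(1-\xi)^2(1+2\xi)}<A_R .
\end{equation}
The decay angle $\psi$ of the pair is measured by
\begin{equation}
\cos\psi=\frac{1}{\sqrt{1-4m_\pi^2/k'^2}}\,
\frac{E_{\pi^-}-E_{\pi^0}}{E_{\pi^-}+E_{\pi^0}},
\end{equation}
and has the distribution
$\frac32A_X\cos^2\psi+\frac34(1-A_X)\sin^2\psi$.
Call a decay asymmetric if $\cos^2\psi>1/3$. This happens with
probability $Q_X=1-(4-3A_X)/(3\sqrt3)$. We define
\begin{equation}
d_\tau\equiv\int d\xi\,\frac{d\,\text{BR}(\tau\to\pi\pi^0\nu)}{d\xi}
\left[1-\sqrt{Q_LQ_R}-\sqrt{(1-Q_L)(1-Q_R)}\right]>0 .
\end{equation}
In the narrow-$\rho$ approximation, $\xi=0.19$, we have $A_R=0.725$,
$A_L=0.127$, $Q_R=0.649$ and $Q_L=0.303$.
The branching ratio of $25.5\,\%$~\cite{PDG} then gives
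$d_\tau=0.0157$.

\medskip
Finally, we treat arbitrary branching ratios $B_{\ell\ell}$,
$B_{\ell\tau}$ and $B_{\tau\tau}$. We test any $H_L^{--}$ of our class
against an $H_R^{--}$ without scalar-exchange terms, such as any
singlet. This includes the test of the HTM against the ZBM.
We assume an ideal experiment, in which there is no background and each
decay is assigned to its correct mode. Put
\begin{equation}
\lambda\equiv2\kappa_{\min}\,\text{BR}(W\to\text{hadrons}),\qquad
d_W\equiv1-(1+\lambda)^{-1/2}.
\end{equation}
Form a product $Z$ from the following factors:
\begin{itemize}
\item $\sqrt{1+\lambda}$ for each decay into $\ell\ell$;
\item $0$ for each decay into $\ell\nu W$ with a hadronic $W$;
\item for each $\tau\to\pi\pi^0\nu$ in a decay into $\ell\tau$ or
$\tau\tau$, $\sqrt{Q_R/Q_L}$ if it is asymmetric and
$\sqrt{(1-Q_R)/(1-Q_L)}$ otherwise.
\end{itemize}
Choose $H_R^{--}$ if $Z\ge1$ and $H_L^{--}$ otherwise.
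The rule requires neither the branching ratios of $H^{--}$ nor its
production cross section. With $N$ produced pairs, the probability of
a wrong choice under either hypothesis satisfies
\begin{equation}
P_{\text{err}}\le e^{-2N{\mathcal D}},\qquad
{\mathcal D}\equiv d_WB_{\ell\ell}+d_\tau B_{\ell\tau}
+(2d_\tau-d_\tau^2)B_{\tau\tau}.
\label{Eq:err}
\end{equation}

We use Chernoff's argument~\cite{Chernoff}. The $2N$ scalars decay
independently. So do the tau leptons, which have definite helicities
under each hypothesis. Let $Z_1$ be the factor contributed by one
scalar. By the definition of $d_\tau$, the factor of one tau lepton has
mean $1-d_\tau$ for $\tau_L$, and its inverse has the same mean for
$\tau_R$. For $H_R^{--}$ there are no $\ell\nu W$ decays, so
$\langle Z_1^{-1}\rangle=1-{\mathcal D}$.
For $H_L^{--}$, Eq.~(\ref{Eq:bound}) and
$\Gamma_e+\Gamma_\mu\ge2\Gamma(\ell\ell)$ show that the factor $0$
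occurs with probability at least $\lambda B_{\ell\ell}$. Therefore
\begin{equation}
\langle Z_1\rangle\le1-\big(1+\lambda-\sqrt{1+\lambda}\big)B_{\ell\ell}
-d_\tau B_{\ell\tau}-(2d_\tau-d_\tau^2)B_{\tau\tau}\le1-{\mathcal D},
\end{equation}
because $1+\lambda-\sqrt{1+\lambda}=(1+\lambda)\,d_W$.
Markov's inequality, applied to $Z^{-1}$ in the first case and to $Z$
in the second, gives $P_{\text{err}}\le(1-{\mathcal D})^{2N}$.
This proves Eq.~(\ref{Eq:err}).

With $\text{BR}(W\to\text{hadrons})=67.4\,\%$~\cite{PDG} and
$M=1\,$TeV, we find $\lambda=0.0162$ and $d_W=0.0080$.
Both grow with $M$, since the range of $\eta$ and the integrands in
Eqs.~(\ref{Eq:kT}) and~(\ref{Eq:d0}) do. For every $M\ge1\,$TeV and
every decay pattern, it follows that
\begin{equation}
P_{\text{err}}\le
\exp\left[-0.016\,N\,(B_{\ell\ell}+B_{\ell\tau}+B_{\tau\tau})\right].
\label{Eq:uniform}
\end{equation}
The error is thus below $5\,\%$ once
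$N(B_{\ell\ell}+B_{\ell\tau}+B_{\tau\tau})\ge190$.
The two patterns left open in Refs.~\cite{STY,talk} need fewer events.
For $\tau\tau$ alone, Eq.~(\ref{Eq:err}) shows that
$NB_{\tau\tau}\ge50$ suffices. For $\ell\ell$ alone, the rule fails
only if an $H_L^{--}$ sample contains no hadronic $\ell\nu W$ decay.
The probability of this is at most $e^{-2N\lambda B_{\ell\ell}}$, so
$NB_{\ell\ell}\ge93$ suffices.

These event numbers are leading-order results for an ideal detector,
and we have performed no simulation. A luminosity forecast would also
need radiative corrections, $W$ and tau tagging efficiencies, and
backgrounds. The latter include $H^{++}H^-$ production with an
additional $W$ or jet.

\medskip
In conclusion, the chirality of the Yukawa interaction of $H^{--}$ can
be determined for every pattern of leptonic decays, even if no tau
lepton is produced. Transverse $W$ emission measures the left-handed
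coupling independently of the scalar sector,
Eq.~(\ref{Eq:identity}), and scalar exchange cannot push the total $W$
rate below Eq.~(\ref{Eq:bound}). Together with
$\tau\to\pi\pi^0\nu$, this separates the HTM from the ZBM with the
uniform error bound~(\ref{Eq:uniform}).

\end{document}
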